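\documentclass[]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}

\theoremstyle{plain}
\newtheorem{mythm}{Theorem}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylem}[mythm]{Lemma}

\title{Diophantine triples in general linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a linear recurrence of integers whose characteristic roots generate a torsion-free group. We prove that $ab+1$, $ac+1$ and $bc+1$ are all terms of $G$ for only finitely many integers $0<a<b<c$, unless $G(n)-1=P(n)\beta^n$ with a polynomial $P$. The order is arbitrary, the roots may be multiple, and no dominant root is needed. It suffices to exclude torsion along one edge of a polytope formed by the roots. The main step is to show that a large term cannot divide a product of boundedly many earlier terms. For simple non-degenerate recurrences with two roots that are not roots of unity we also show, allowing any torsion, that infinitely many triples can only come from identities between recurrences.
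\end{abstract}

\maketitle

\section{Introduction}

A Diophantine triple consists of three positive integers whose pairwise products are each one less than a square. There are infinitely many, for instance $(t-1,t+1,4t)$. A recurring question in this subject, for which we refer to \cite{dujella}, is whether infinitely many triples survive when the squares are replaced by a thinner set.

For the $S$-units the answer is negative by theorems of Corvaja and Zannier \cite{cz-2003} and of Hern\'andez and Luca \cite{hl}. Our starting point is the extension due to Fuchs and Heintze \cite{fh}. They prove finiteness when $ab,ac,bc$ are values of $f\in\ZZ[X]$ at positive integral $S$-units, provided that $f(0)\neq0$ and that $f$ has a zero of odd multiplicity. For $S=\set{p}$ this is a statement about the linear recurrence $f(p^n)$. Indeed the problem behind \cite{fh} is the following one, first studied by Fuchs, Luca and Szalay \cite{fls}. For which linear recurrences $G$ of integers does the system
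\begin{equation}
\label{eq:G}
ab+1=G(x),\qquad ac+1=G(y),\qquad bc+1=G(z)
\end{equation}
have solutions with infinitely many triples $0<a<b<c$?

The paper \cite{fls} treats binary recurrences of positive discriminant. In higher order, finiteness was proved for the Tribonacci numbers in \cite{fhils} and for the $k$-generalized Fibonacci numbers in \cite{fhls}. Fuchs, Hutle and Luca \cite{fhl} proved it for recurrences of Pisot type under additional conditions. In all these papers the characteristic roots are simple and one of them is dominant. The dominant root is what allows one to extract the square root in $(abc)^2=(G(x)-1)(G(y)-1)(G(z)-1)$ by a series expansion. Without it, even the question when a recurrence contains infinitely many squares is open.

In this paper we remove the restrictions on the order, on the multiplicities and on the sizes of the roots. Our result applies for example to
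\begin{equation*}
n2^n-1,\quad (2^n-1)(3^n-1),\quad n^2 4^n+2^n+n,\quad (2+i)^n+(2-i)^n+n2^n,
\end{equation*}
and to every recurrence with positive real roots for which $G-1$ has more than one root. For simple recurrences whose roots generate a torsion-free group we obtain a necessary and sufficient condition. Note that every linear recurrence splits along residue classes into finitely many recurrences whose roots generate such a group.

The proof of the main theorem does not use that the product of the three values is a square. It uses only that each value divides the product of the other two. We show that this is impossible by proving a theorem in the spirit of Zsigmondy's for recurrences of any order.

\section{Results and notations}

We write $\NN=\set{0,1,2,\ldots}$. A linear recurrence is a sequence
\begin{equation*}
H(n)=P_1(n)\alpha_1^n+\cdots+P_d(n)\alpha_d^n\qquad(n\in\NN)
\end{equation*}
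with distinct \emph{roots} $\alpha_i\in\Qb^*$ and non-zero polynomials $P_i$ over $\Qb\subset\CC$. It is \emph{simple} if all $P_i$ are constant, and \emph{non-degenerate} if no quotient of two distinct roots is a root of unity. A root is \emph{dominant} if it exceeds all other roots in absolute value.

Let $\Gamma$ be the group generated by the roots and let $M$ be the order of its torsion subgroup. Choose a basis $\xi=(\xi_1,\ldots,\xi_r)$ of the free group $\set{\gamma^M:\gamma\in\Gamma}$ and write $\alpha_i^M=\xi^{\ba_i}$ with $\ba_i\in\ZZ^r$. The \emph{root polytope} of $H$ is the convex hull of the $\ba_i$. An \emph{edge} is a one-dimensional face, possibly the whole polytope. We call an edge \emph{torsion-free} if the quotients $\alpha_i/\alpha_j$ with $\ba_i,\ba_j$ on this edge generate a torsion-free group. This holds, for example, if only two roots lie on it. Our main theorem reads as follows.

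\begin{mythm}
\label{thm:main}
Let $H$ be a linear recurrence of integers whose root polytope has a torsion-free edge. Then there are only finitely many triples of integers $0<a<b<c$ such that
\begin{equation}
\label{eq:H}
ab=H(x),\qquad ac=H(y),\qquad bc=H(z)
\end{equation}
with $x,y,z\in\NN$. More generally, there are only finitely many tuples $(a_1,\ldots,a_l)$ of distinct positive integers, of all lengths $l\geq3$ together, such that $a_1a_2,\ldots,a_{l-1}a_l,a_la_1$ are terms of $H$.
\end{mythm}

For \eqref{eq:G}, with an arbitrary shift in place of $1$, this has the following consequence.

\begin{mycor}
\label{cor}
Let $G$ be a linear recurrence of integers and $s\in\ZZ$. In each of the following cases there are only finitely many triples $0<a<b<c$ such that $ab+s$, $ac+s$, $bc+s$ are terms of $G$.
\begin{enumerate}
\item[(i)] The roots of $G$ generate a torsion-free group, and $G(n)-s$ is not of the form $P(n)\beta^n$ with a polynomial $P$.
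\item[(ii)] $G$ is non-degenerate, its roots generate a group of rank at least two, and no three distinct roots satisfy $\alpha^i\beta^j=\gamma^{i+j}$ with positive integers $i,j$.
\end{enumerate}
If $G$ is simple and its roots generate a torsion-free group, then there are infinitely many such triples if and only if $G(n)=s+\gamma\beta^n$, where $\beta,\gamma\in\ZZ$, $\abs{\beta}\geq2$, and $\gamma$ or $\gamma\beta$ is a non-zero square.
\end{mycor}

We shall see that (ii) contains the recurrences of Pisot type of order at least three, without side conditions. Theorem \ref{thm:main} will be deduced from the next statement.

\begin{mythm}
\label{thm:div}
Let $H$ be as in Theorem \ref{thm:main} and let $k\geq1$. There is a $\delta>0$ such that
\begin{equation*}
\abs{H(n_0)}\geq \exp(\delta n_0)\cdot\gcd\bigl(H(n_0),\,H(n_1)\cdots H(n_k)\bigr)
\end{equation*}
for all sufficiently large $n_0$ and all $n_1,\ldots,n_k<n_0$ with $H(n_1)\cdots H(n_k)\neq0$.
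\end{mythm}

Some remarks on the assumption are in order. A recurrence with a single root has no edge, and both $H(n)=n^2-1$ and $H(n)=2^n$ admit infinitely many triples. We make no claim about $H(n)=P(n)\beta^n$ with non-constant $P$.

The condition on torsion cannot be dropped either. Let $F_n$ and $L_n$ be the Fibonacci and Lucas numbers. The classical triples $(F_{2t},F_{2t+2},F_{2t+4})$ of \cite{hb} solve \eqref{eq:G} for $G(n)=F_n^2$. For $G(n)=3^n+2(-1)^n$ one checks that $(1,\,9^t+1,\,3\cdot9^t-3)$ solves \eqref{eq:G} with $(x,y,z)=(2t,2t+1,4t+1)$. In both cases the root polytope of $G-1$ is a segment carrying the roots $1$ and $-1$. The conclusion of Theorem \ref{thm:div} can fail even for a non-degenerate $H$. For $H(n)=F_n-1$ we have $H(4t)=F_{2t+1}L_{2t-1}$ and $H(4t+1)=F_{2t}L_{2t+1}$, so that
\begin{equation*}
H(8t+3)=F_{2t+1}L_{2t+1}L_{4t+1}\quad\text{divides}\quad H(4t)H(4t+1)H(8t+1).
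\end{equation*}

We do not list all exceptional recurrences in the presence of torsion. For simple recurrences, however, we can show that the triples must come from identities, as they do for $F_n^2$.

\begin{mythm}
\label{thm:fam}
Let $G$ be a simple non-degenerate linear recurrence of integers with at least two roots that are not roots of unity. Let $s\in\ZZ$ and $H=G-s$. Then all but finitely many triples $0<a<b<c$ satisfying \eqref{eq:H} lie in finitely many families
\begin{equation*}
(a^2,b^2,c^2)=(A(t),B(t),C(t))\qquad(t\in\NN).
\end{equation*}
Here $A,B,C$ are simple linear recurrences, and there are non-constant linear polynomials $x,y,z$ in $t$ with coefficients in $\NN$ such that, for all $t$,
\begin{equation*}
AH(z)=H(x)H(y),\qquad BH(y)=H(x)H(z),\qquad CH(x)=H(y)H(z).
\end{equation*}
If $H$ has a dominant root, the families can be taken of the form $(a,b,c)=(a(t),b(t),c(t))$ with simple linear recurrences that satisfy \eqref{eq:H} identically in $t$.
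\end{mythm}

We now state the three results that we are going to apply. Let $K\subset\CC$ be a number field. Its absolute values are normalized so that the product formula holds and $h(x)=\sum_v\log\max\set{1,\abs{x}_v}$ is the absolute logarithmic height. For a vector, $h$ denotes the projective height. Let $S$ be a finite set of places containing the archimedean ones, and let $\Oc_S$ be the ring of $S$-integers.

\begin{myprop}[Subspace theorem, see Section 7.2 in \cite{bg}]
\label{prop:sub}
For $v\in S$ let $L_{v,1},\ldots,L_{v,N}$ be linearly independent linear forms in $N$ variables over $K$, and let $\varepsilon>0$. Then the non-zero $\mathbf{x}\in\Oc_S^N$ with
$\prod_{v\in S}\prod_j\abs{L_{v,j}(\mathbf{x})}_v<\exp(-\varepsilon h(\mathbf{x}))$
lie in finitely many proper subspaces of $K^N$.
\end{myprop}

\begin{myprop}[Theorem 2 in \cite{evertse}]
\label{prop:ev}
Let $\emptyset\neq S'\subseteq S$, $N\geq2$ and $\varepsilon>0$. For $x_1,\ldots,x_N\in\Oc_S$ such that no non-empty subsum of $x_1+\cdots+x_N$ vanishes we have
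\begin{equation*}
\sum_{v\in S'}\log\frac{\abs{x_1+\cdots+x_N}_v}{\max_j\abs{x_j}_v}\geq-\sum_{j=1}^N\sum_{v\in S}\log\abs{x_j}_v-\varepsilon\max_jh(x_j)-O(1).
\end{equation*}
\end{myprop}

Evertse states this for algebraic integers. The form above follows on multiplying the $x_j$ by a suitable $S$-unit. The third result is the version with moving coefficients, due to Grieve and Wang, of the gcd bound of Levin \cite{levin}, which extends \cite{bcz} and \cite{cz-2005}.

\begin{myprop}[Theorem 3.1 in \cite{gw}]
\label{prop:gw}
Let $T_i\to\infty$ and let $u_i\in(\Oc_S^*)^N$ have coordinates of height $O(T_i)$. Assume that $\liminf h(u_i^{\ba})/T_i>0$ for every non-zero $\ba\in\ZZ^N$. Let $f_i,g_i\in K[X_1,\ldots,X_N]$ be coprime, with positive degrees independent of $i$ and with coefficients of height $o(T_i)$. Then
\begin{equation*}
\liminf_{i\to\infty}\frac1{T_i}\sum_{v\notin S}\max\set{0,-\log\max\set{\abs{f_i(u_i)}_v,\abs{g_i(u_i)}_v}}=0.
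\end{equation*}
\end{myprop}

The statement in \cite{gw} has a second alternative, in which the $u_i$ lie in translates of small height of finitely many proper subgroups. Our assumption on $h(u_i^{\ba})$ excludes it. These propositions are ineffective, and so are our theorems.

The proof of Theorem \ref{thm:div} has three steps. Proposition \ref{prop:gw} turns a divisibility of integers into a divisibility of Laurent polynomials. Restricting to the torsion-free edge leaves polynomials in one variable. Finally we find a zero of the divisor which is not a zero of the product. The idea of choosing an extremal zero comes from the last step of \cite{fh}, where absolute values and arguments are used. We use torsion orders and degrees of algebraic functions instead.

The main difficulty comes from multiple roots. For simple recurrences, the pairs of indices with a large gcd lie on finitely many lines \cite[Theorem 1.11]{levin}, and the first part of Theorem \ref{thm:fam} is close to that result. In general the pairs can lie at logarithmic distance from a line, as the terms $m2^m+1$ and $2^n+1$ with $m=2^j$, $n=2^j+j$ show (see \cite{gw,xiao}). Xiao \cite{xiao} proved that such indices are themselves values of recurrences, and equation \eqref{eq:N} below is a step of this kind. Our Lemma \ref{lem:branch} goes on to show that one of the two factors involved must have constant coefficients, and this is enough to reach a contradiction.

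Finally we fix some conventions. We argue with infinite sequences, suppress their index, and pass to subsequences freely. A parameter $T$ tends to infinity along the sequence. The symbols $O$, $o$, $\gg$ and $\asymp$ refer to this limit, and assertions are meant for all but finitely many terms. We call $u$ \emph{generic} if it is as in Proposition \ref{prop:gw}. A non-zero Laurent polynomial over $K$ is \emph{small} if its support lies in a fixed finite set and its coefficients have height $o(T)$. For $X=(X_1,\ldots,X_r)$ and $k\in\ZZ$ we write $X^k=(X_1^k,\ldots,X_r^k)$. We take $K$ and $S$ so large that $H$ is defined over $K$ and its roots are $S$-units, and we put
\begin{equation*}
H_n(X)=\sum_{i=1}^dP_i(n)\alpha_i^nX^{\ba_i}\in K[X^{\pm1}].
\end{equation*}

\section{Proof of the main theorem}

We need five lemmas. The first is a standard use of the subspace theorem, as in \cite{cz-1998}.

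\begin{mylem}
\label{lem:approx}
Let $y$ be a positive integer with $\log y\leq CT$. Let $x_1,\ldots,x_N\in\Oc_S$ be non-zero, of height $O(T)$, and such that $\sum_{v\in S}\log\abs{x_j}_v=o(T)$. Suppose that
\begin{equation*}
\abs{y-c_1x_1-\cdots-c_Nx_N}\leq\exp\bigl(-(C+1)[K:\QQ]T\bigr)
\end{equation*}
with fixed $c_j\in K$. Then $y,x_1,\ldots,x_N$ satisfy a fixed non-trivial linear relation over $K$ along a subsequence.
\end{mylem}

\begin{proof}
Apply Proposition \ref{prop:sub} to $(y,x_1,\ldots,x_N)$. Take the coordinate forms everywhere, except that $y$ is replaced by $y-\sum c_jx_j$ at the place given by $K\subset\CC$. The logarithm of the double product is at most $CT+o(T)-(C+1)T$, while the height of the vector is $O(T)$.
\end{proof}

\begin{mylem}
\label{lem:sum}
Let $u$ be generic and let $f$ be small with at least two terms. Then $f(u)\neq0$ and $-\sum_{v\notin S}\log\abs{f(u)}_v\gg T$.
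\end{mylem}

\begin{proof}
We may fix the support of $f$. After multiplying $f$ by a positive integer of height $o(T)$, the terms $x_1,\ldots,x_N$ of $f(u)$ are $S$-integers. They satisfy $\sum_{v\in S}\log\abs{x_j}_v=o(T)$ and $h(x_j/x_l)\gg T$ for $j\neq l$. We show by induction on $\abs{I}\geq2$ that the subsum $x_I=\sum_{j\in I}x_j$ is non-zero and satisfies $\sum_{v\in S}\log\abs{x_I}_v\gg T$.

If $x_I=0$, then $x_{I\setminus\set{l}}=-x_l$ for $l\in I$. This contradicts $h(x_j/x_l)\gg T$ when $\abs{I}=2$, and the induction hypothesis when $\abs{I}>2$. So Proposition \ref{prop:ev} applies to $x_I$ with $S'=S$. It gives the claim, because $\sum_{v\in S}\log\max_{j\in I}\abs{x_j}_v\geq h(x_j/x_l)$ for $j,l\in I$. The lemma follows by the product formula.
\end{proof}

\begin{mylem}
\label{lem:transfer}
Let $u$ be generic and let $f,g$ be small. Suppose that $f(u)$ and $g(u)$ are rational integers and that $f(u)$ divides $Dg(u)$, where $D$ is a positive integer with $\log D=o(T)$. Then $f$ divides $g$ in the ring of Laurent polynomials over $K$.
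\end{mylem}

\begin{proof}
Otherwise, along a subsequence, $f=pf_1$ and $g=pg_1$, where $f_1,g_1$ are coprime and $f_1$ has at least two terms. Normalize $p$ to have constant term $1$. Then we may assume that $p,f_1,g_1$ have fixed supports. Their projective heights are $o(T)$ by Gelfond's inequality (Section 1.6 in \cite{bg}). Hence $p$ is small, and comparing lexicographically leading coefficients shows that $f_1$ and $g_1$ are small.

By Lemma \ref{lem:sum} we have $p(u)f_1(u)\neq0$, so $Dg_1(u)/f_1(u)\in\ZZ$. Therefore $\max\set{\abs{f_1(u)}_v,\abs{g_1(u)}_v}\leq\abs{f_1(u)/D}_v$ for $v\notin S$. Using Lemma \ref{lem:sum} again we get
\begin{equation*}
-\sum_{v\notin S}\log\max\set{\abs{f_1(u)}_v,\abs{g_1(u)}_v}\geq-\sum_{v\notin S}\log\abs{f_1(u)}_v-\log D\gg T.
\end{equation*}
Multiplying $f_1$ and $g_1$ by power products of the variables does not change the left side. In this way we make them non-constant polynomials, with $f_1$ not divisible by any variable. They are then coprime as polynomials, which contradicts Proposition \ref{prop:gw}.
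\end{proof}

\begin{mylem}
\label{lem:rec}
Let $H$ be any linear recurrence of integers. Suppose that $n_0\to\infty$ and $n_j/n_0\to\theta_j\in[0,\infty)$ for $1\leq j\leq k$. Suppose further that $H(n_0),\ldots,H(n_k)$ are non-zero and that $H(n_0)$ divides $DH(n_1)\cdots H(n_k)$, where $D$ is a positive integer with $\log D=o(n_0)$. Let $J$ be the set of $j\geq1$ for which $\theta_j$ is a positive rational number, and write $\theta_j=k_j/k_0$ for $j\in J$ with positive integers $k_0,k_j$. Then
\begin{equation}
\label{eq:formal}
H_{n_0}(X^{k_0})\quad\text{divides}\quad\prod_{j\in J}H_{n_j}(X^{k_j})\quad\text{in }K[X^{\pm1}].
\end{equation}
\end{mylem}

\begin{proof}
The ring $K[X^{\pm1}]$ is free over $K[X^{\pm l}]$ for every $l\geq1$, so \eqref{eq:formal} does not depend on the choice of $k_0$. Put $\theta_0=1$. In the additive group generated by $\theta_0,\ldots,\theta_k$ the rational numbers form a cyclic subgroup with torsion-free quotient. We may therefore choose $k_0$ and a basis $\tau_1,\ldots,\tau_q$ of this group such that $\tau_1=1/k_0$. Write $\theta_j=\sum_lk_{jl}\tau_l$ and $t_l=\lfloor\tau_ln_0/M\rfloor$. Then
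\begin{equation*}
n_j=M\sum_{l=1}^qk_{jl}t_l+\nu_j,\qquad\nu_j=o(n_0).
\end{equation*}
Take $q$ blocks $X_{(1)},\ldots,X_{(q)}$ of $r$ variables each, and put
\begin{equation*}
f_j=\sum_{i=1}^dP_i(n_j)\alpha_i^{\nu_j}\prod_{l=1}^qX_{(l)}^{k_{jl}\ba_i},\qquad u=(\xi^{t_1},\ldots,\xi^{t_q}),\qquad T=n_0.
\end{equation*}
We have $f_j(u)=H(n_j)\neq0$, and the $f_j$ are small. A non-trivial power product of the coordinates of $u$ has the form $\xi^{\bb}$ with $\bb=\sum_lt_l\bb_l$, where the $\bb_l\in\ZZ^r$ are not all zero. The vector $M\bb/n_0$ tends to $\sum_l\tau_l\bb_l$, which is non-zero since the $\tau_l$ are linearly independent over $\QQ$. As the $\xi_i$ are multiplicatively independent, $h(\xi^{\bb})\gg\abs{\bb}\gg T$. Thus $u$ is generic, and $f_0$ divides $f_1\cdots f_k$ by Lemma \ref{lem:transfer}.

Regard the $f_j$ as Laurent polynomials in $X_{(2)},\ldots,X_{(q)}$ over the factorial ring $R=K[X_{(1)}^{\pm1}]$. For $j\in J\cup\set{0}$ we have $f_j\in R$. If $\theta_j=0$, then $f_j$ is a non-zero constant. If $\theta_j$ is irrational, then $k_{jl}\neq0$ for some $l\geq2$, so all non-zero coefficients of $f_j$ are units of $R$. By Gauss's lemma $f_0$ divides $\prod_{j\in J}f_j$ in $R$. The substitution $X_{(1)}=\xi^{t_1}X$ gives \eqref{eq:formal}.
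\end{proof}

By a \emph{branch} we mean a non-zero Puiseux series $\varphi(x)=\kappa x^{\sigma}+\cdots$ in descending powers of $x$ which is algebraic over $\Qb(x)$. Its coefficients lie in a number field. It converges for large real $x$, where we take fractional powers to be positive. For large integers $n$ the value $\varphi(n)$ is a non-zero algebraic number of height $O(\log n)$. In particular, two branches that agree at infinitely many large integers are equal.

\begin{mylem}
\label{lem:branch}
Let $\varphi,\psi$ be non-constant branches, let $k,l$ be positive integers and let $U\subset\Qb^*$ be a finitely generated group. There is no sequence of pairs $(m,n)$ of positive integers with $m\to\infty$ such that $e=km-ln$ satisfies
\begin{equation*}
\abs{e}\to\infty,\qquad e=O(\log m),\qquad\text{and}\qquad\varphi(m)/\psi(n)\in U.
\end{equation*}
\end{mylem}

\begin{proof}
Assume that there is such a sequence. Put $u=\varphi(m)/\psi(n)$ and $T=\log m$, so that $h(u)=O(T)$. We use the following fact several times.
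\begin{enumerate}
\item[($*$)] If $\abs{w}\asymp m^{\gamma}$ with $\gamma\neq0$, then a non-zero element of $\Qb[E,W^{\pm1}]$ vanishes at $(e,w)$ only finitely often.
\end{enumerate}
Indeed, a non-zero polynomial in $e$ is $\gg1$ and $m^{o(1)}$ in absolute value, so one power of $w$ dominates.

Let $x,y$ be independent variables and let $\Omega$ be an algebraic closure of $\Qb(x,y)$. Let $\varphi_i\in\Omega$ be the conjugates of $\varphi(x)$ over $\Qb(x)$, and let $\psi_j\in\Omega$ be those of $\psi(y)$ over $\Qb(y)$. The two splitting fields are linearly disjoint over $\Qb$. Hence all quotients $\varphi_i/\psi_j$ are conjugate over $\Qb(x,y)$, and none of them lies in $\Qb$. The coefficients of
\begin{equation*}
R(x,y,V)=\prod_{i,j}(V-\varphi_i/\psi_j)\in\Qb(x,y)[V]
\end{equation*}
are polynomials in the coefficients of the monic minimal polynomials of $\varphi(x)$ and $1/\psi(y)$. So they can be specialized at $(m,n)$, and $R(m,n,u)=0$.

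Let $\sigma,\sigma'$ be the leading exponents of $\varphi,\psi$. Let $q$ be a common denominator of all exponents in these series, and put $g=q(\sigma-\sigma')\in\ZZ$ and $z=m^{-1/q}$. Since $n=(k/l)z^{-q}(1-ez^q/k)$, we have
\begin{equation}
\label{eq:u}
u=\kappa z^{-g}\Theta(z,ez^q).
\end{equation}
Here $\kappa\in\Qb^*$, and $\Theta$ is a convergent power series over a number field with $\Theta(0,0)=1$. We enlarge $K$ and $S$ so that $\Theta$ is defined over $K$, and so that $\kappa$ and the elements of $U$ are $S$-units.

Suppose first that $g=0$. Then $\abs{u-\kappa}\leq m^{-1/q+o(1)}$. If $u\neq\kappa$, then Proposition \ref{prop:ev}, applied to $u-\kappa$ at the place given by $K\subset\CC$, yields $\abs{u-\kappa}\geq m^{-o(1)}$. Hence $u=\kappa$ and $R(m,(km-e)/l,\kappa)=0$. By ($*$) with $w=m$ we get $R(x,y,\kappa)=0$. This is impossible, as no $\varphi_i/\psi_j$ is constant.

So $g\neq0$. Put $w=z\Theta(z,ez^q)^{-1/g}$, using the binomial series. Then $u=\kappa w^{-g}$ by \eqref{eq:u}, and $\abs{w}\asymp m^{-1/q}$. The $\abs{g}$-th roots of the elements of a finitely generated group form a finitely generated group, so we may assume that $w\in\Oc_S^*$. The map
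\begin{equation*}
(z_1,z_2)\mapsto\bigl(z_1\Theta(z_1,z_2)^{-1/g},\,z_2\Theta(z_1,z_2)^{-q/g}\bigr)
\end{equation*}
is tangent to the identity at the origin and sends $(z,ez^q)$ to $(w,ew^q)$. Inverting it we obtain
\begin{equation*}
m=w^{-q}\Theta(z,ez^q)^{-q/g}=w^{-q}\Psi(w,ew^q)
\end{equation*}
with a convergent power series $\Psi$ over $K$. Omitting the terms of total degree at least $L$ in $\Psi$ changes the right side by at most $m^{1-L/q+o(1)}$. For $L$ large, Lemma \ref{lem:approx} gives a linear relation between $m$ and finitely many distinct monomials $e^iw^j$ along a subsequence. By ($*$) the coefficient of $m$ is not zero. Therefore
\begin{equation}
\label{eq:N}
m=N(e,w)\qquad\text{with a fixed }N\in\Qb[E,W^{\pm1}].
\end{equation}
Since $w\to0$ and $e=O(\log m)$, a negative power of $W$ occurs in $N$.

By ($*$) we have $R(N,(kN-E)/l,\kappa W^{-g})=0$ identically. Put $\epsilon=kx-ly\in\Omega$. As $N$ and $E$ are algebraically independent, we can embed $\Qb(E,W)$ into $\Omega$ so that $N\mapsto x$ and $E\mapsto\epsilon$. The image of $\kappa W^{-g}$ is then one of the $\varphi_i/\psi_j$. These are all conjugate over $\Qb(x,y)$, so for every pair $(i,j)$ there is a $w_{ij}\in\Omega^*$ with
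\begin{equation}
\label{eq:wij}
x=N(\epsilon,w_{ij}),\qquad\varphi_i/\psi_j=\kappa w_{ij}^{-g}.
\end{equation}

We test \eqref{eq:wij} with valuations of $\Omega$ that are trivial on $\Qb(\epsilon)$. Let $v_\infty$ be such a valuation with $v_\infty(x)=v_\infty(y)=-1$. Let $I$ be the set of the values $v_\infty(\varphi_i)$ and $I'$ that of the values $v_\infty(\psi_j)$. By the first equation in \eqref{eq:wij}, $v_\infty(w_{ij})$ is non-zero and is determined by its sign. It can be negative only if a positive power of $W$ occurs in $N$. By the second equation,
\begin{equation}
\label{eq:II}
\abs{I}+\abs{I'}-1\leq\abs{I-I'}\leq
\begin{cases}
2&\text{if a positive power of $W$ occurs in $N$,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}

Suppose that $\abs{I}=1$. The non-constant algebraic function $\varphi$ has a zero and a pole, and now they cannot both lie above $x=\infty$. Let one of them lie above $x_0\in\Qb$. Take a valuation $v$ trivial on $\Qb(\epsilon)$ with $v(x-x_0)>0$. Then $v(\varphi_i)\neq0$ for some $i$. The residue $(kx_0-\epsilon)/l$ of $y$ is transcendental over $\Qb$, so $v(\psi_j)=0$ for all $j$. Thus $v(w_{ij})\neq0$, although $v(N(\epsilon,w_{ij}))=v(x)\geq0$. As $N$ contains a negative power of $W$, we must have $v(w_{ij})<0$. It follows that no positive power of $W$ occurs in $N$, and that the coefficient $N_0$ of $W^0$ satisfies $N_0(\epsilon)=x_0$.

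In the same way $\abs{I'}=1$ gives a valuation at which $y$ has a residue $y_0\in\Qb$ and some $w_{ij}$ is not a unit. Again no positive power of $W$ occurs in $N$, and this time $N_0(\epsilon)=(ly_0+\epsilon)/k$.

By \eqref{eq:II} at least one of $I,I'$ has a single element. So no positive power occurs, and \eqref{eq:II} then shows that both have a single element. Hence $x_0=(ly_0+\epsilon)/k$, which is absurd because $\epsilon\notin\Qb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
The quotients of the roots on the torsion-free edge generate an infinite cyclic group. Let $\eta$ be a generator. The part of $H(n)$ belonging to the edge can then be written as $\beta^nE(n,\eta^n)$, where $\beta$ is a root at one end of the edge and $E\in K[x,Y]$ satisfies $E(x,0)\neq0$ and $\deg_YE\geq1$. Distinct roots on the edge have distinct vectors $\ba_i$. So the restriction of $H$ to each residue class modulo $M$ is a non-zero non-degenerate recurrence, and $H(n)\neq0$ for large $n$ by the Skolem--Mahler--Lech theorem.

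Assume that the theorem is false. Then there is a sequence of tuples with $n_0\to\infty$ and $n_j<n_0$ which satisfies the assumptions of Lemma \ref{lem:rec}. Hence \eqref{eq:formal} holds, with $k_j\leq k_0$ and $n_j\to\infty$ for $j\in J$.

Choose a linear form on $\RR^r$ whose maximum on the root polytope is attained exactly on our edge. Taking the terms of highest weight with respect to this form is multiplicative on $K[X^{\pm1}]$. Let $\eta^M=\xi^{\bb}$ and $Z=X^{\bb}$. The part of highest weight of $H_{n_j}(X^{k_j})$ is a unit times $E(n_j,\eta^{n_j}Z^{k_j})$. Since $\bb\neq0$, it follows that every zero $Z\in\CC^*$ of $E(n_0,\eta^{n_0}Z^{k_0})$ is a zero of $E(n_j,\eta^{n_j}Z^{k_j})$ for some $j\in J$.

Let $\Phi$ be the non-empty finite set of branches $\varphi$ with $E(x,\varphi(x))=0$. We have shown that for every $\varphi\in\Phi$ and every $Z$ with
\begin{equation}
\label{eq:Z0}
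\eta^{n_0}Z^{k_0}=\varphi(n_0)
\end{equation}
there are $j\in J$ and $\psi\in\Phi$ with
\begin{equation}
\label{eq:Zj}
\eta^{n_j}Z^{k_j}=\psi(n_j).
\end{equation}
Whenever we use this, we pass to a subsequence on which $j$ and $\psi$ are fixed. Eliminating $Z$ gives
\begin{equation}
\label{eq:rel}
\varphi(n_0)^{k_j}=\eta^{e_j}\psi(n_j)^{k_0},\qquad e_j=k_jn_0-k_0n_j.
\end{equation}
Taking heights we find $e_j=O(\log n_0)$.

Let $U$ be the group generated by $\eta$ and the constant members of $\Phi$. Let $\mu_\infty$ be the group of all roots of unity. Since $\QQ$ and $\mu_\infty$ are divisible and $\eta\notin\mu_\infty$, there are homomorphisms
\begin{equation*}
\lambda:\CC^*\to\QQ,\qquad\pi:\CC^*\to\mu_\infty
\end{equation*}
such that $\lambda(\eta)=1$, $\pi(\eta)=1$, and $\pi$ is the identity on $\mu_\infty$. We prove two claims.

\smallskip
\emph{Claim 1. If $\Phi$ has a constant member, then along a subsequence there are $j\in J$ and a non-constant $\psi\in\Phi$ with $\psi(n_j)^{k_0}\in U$, $\abs{e_j}\to\infty$ and $e_j=O(\log n_0)$.}

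Among the constants in $\Phi$ consider those whose image under $\pi$ has the largest order $\rho$. Among these choose $\varphi$ with $\lambda(\varphi)$ minimal. As $Z$ runs through the solutions of \eqref{eq:Z0}, $\pi(Z)$ runs through all $k_0$-th roots of $\pi(\varphi)$. We can therefore choose $Z$ so that $\pi(Z)$ has order $\rho k_0$. Take $j$ and $\psi$ as in \eqref{eq:Zj}.

Suppose that $\psi$ is constant. Then $\pi(\psi)=\pi(Z)^{k_j}$ has order at least $\rho k_0/k_j$, which forces $k_j=k_0$. Hence $\psi=\eta^{n_j-n_0}\varphi$. This gives $\pi(\psi)=\pi(\varphi)$ and $\lambda(\psi)<\lambda(\varphi)$, contrary to the choice of $\varphi$. So $\psi$ is not constant. By \eqref{eq:rel} we have $\psi(n_j)^{k_0}=\eta^{-e_j}\varphi^{k_j}\in U$. A non-constant branch takes each value at only finitely many large integers, so $\abs{e_j}\to\infty$.

\smallskip
\emph{Claim 2. If $\Phi$ has a non-constant member, then it also has a constant one, and along a subsequence there are a non-constant $\varphi\in\Phi$ and a fixed $l\geq1$ with $\varphi(n_0)^l\in U$.}

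For a non-constant branch $\varphi$ put $\operatorname{dg}\varphi=[L:\Qb(\varphi)]/[L:\Qb(x)]>0$, where $L$ is any finite extension of $\Qb(x)$ containing $\varphi$. For constants put $\operatorname{dg}\varphi=0$. This number is unchanged if $\varphi$ is multiplied by a non-zero constant or if $x$ undergoes an invertible affine substitution. Moreover $\operatorname{dg}\varphi^l=l\operatorname{dg}\varphi$ for $l\geq1$. Write $\kappa_\varphi$ for the leading coefficient of $\varphi$.

Among the non-constant members of $\Phi$ consider those with minimal $\operatorname{dg}$. Among these choose $\varphi$ with $\lambda(\kappa_\varphi)$ minimal. Take any $Z$ as in \eqref{eq:Z0}, and $j,\psi$ as in \eqref{eq:Zj}. Suppose that $e_j$ takes some value $e$ infinitely often. Then \eqref{eq:rel} yields the identity
\begin{equation*}
\varphi(x)^{k_j}=\eta^e\psi\bigl((k_jx-e)/k_0\bigr)^{k_0}.
\end{equation*}
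So $\operatorname{dg}\psi=(k_j/k_0)\operatorname{dg}\varphi>0$. By minimality $k_j=k_0$ and $\operatorname{dg}\psi=\operatorname{dg}\varphi$. Now $e=k_0(n_0-n_j)>0$, and the leading coefficients give $\lambda(\kappa_\psi)=\lambda(\kappa_\varphi)-e/k_0$. This contradicts the choice of $\varphi$.

Therefore $\abs{e_j}\to\infty$. By \eqref{eq:rel} and Lemma \ref{lem:branch}, applied to $\varphi^{k_j}$ and $\psi^{k_0}$, the branch $\psi$ is constant. Then \eqref{eq:rel} shows that $\varphi(n_0)^{k_j}\in U$.

\smallskip
Since $\Phi$ is not empty, the two claims show that it has both constant and non-constant members. Applying them one after the other, we obtain non-constant branches $\varphi,\psi$ and an index $j\in J$ such that, along a subsequence,
\begin{equation*}
\varphi(n_0)^l/\psi(n_j)^{k_0}\in U,\qquad\abs{e_j}\to\infty,\qquad e_j=O(\log n_0).
\end{equation*}
This contradicts Lemma \ref{lem:branch}.
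\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a_ia_{i+1}=H(m_i)$, with subscripts taken modulo $l\geq3$, and choose $i$ with $m_i$ maximal. Since $a_{i-1}\neq a_{i+1}$ and $a_i\neq a_{i+2}$, both $H(m_{i-1})$ and $H(m_{i+1})$ differ from $H(m_i)$. Hence $m_{i-1},m_{i+1}<m_i$. On the other hand $H(m_i)$ divides
\begin{equation*}
H(m_{i-1})H(m_{i+1})=a_{i-1}a_ia_{i+1}a_{i+2}\neq0.
\end{equation*}
By Theorem \ref{thm:div} with $k=2$, the index $m_i$ is bounded in terms of $H$ alone. So all $a_j$ are bounded. As they are distinct, $l$ is bounded too.
\end{proof}

\section{Proof of the remaining statements}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $H=G-s$. The roots of $H$ and $G$ are the same, except possibly for the root $1$. In case (i), $H$ has at least two roots and they generate a torsion-free group. So its root polytope has an edge, and every edge is torsion-free.

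In case (ii) the vectors $\ba_i$ span $\RR^r$ and $r\geq2$. The root polytope of $H$ is therefore a segment not containing $0$, or it has a two-dimensional face. Either way it has an edge not containing $0$. The roots on this edge are roots of $G$. By assumption their vectors are distinct and none lies between two others. So there are exactly two of them, and the edge is torsion-free. In both cases Theorem \ref{thm:main} applies.

For the last assertion it remains to consider $H(n)=\gamma\beta^n$. If there are infinitely many triples, then $H$ is an unbounded sequence of integers, so $\beta,\gamma\in\ZZ$, $\gamma\neq0$ and $\abs{\beta}\geq2$. Moreover $(abc)^2=\gamma^3\beta^{x+y+z}$ shows that $\gamma$ or $\gamma\beta$ is a square. Conversely, if one of these numbers equals $g^2$ with $g>0$, then any three of the numbers $g\beta^{2i}$ form a triple.
\end{proof}

Let us justify the remark after the corollary. Suppose that $G$ is non-degenerate and that its roots are the conjugates of one number of degree at least three, as happens for a recurrence of Pisot type of order at least three. Take $K$ normal over $\QQ$. The vectors $(\log\abs{\alpha_i}_v)_v$ are distinct and are permutations of one another, so they lie on a Euclidean sphere. No three of them are collinear, and this gives both conditions on the roots in (ii).

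\begin{proof}[Proof of Theorem \ref{thm:fam}]
There are only countably many families of the required kind. If no finite number of them contained almost all triples, we could choose distinct triples such that the $i$-th lies outside the first $i$ families. It is thus enough to show that every sequence of distinct triples has a subsequence inside one family.

Write $(n_1,n_2,n_3)$ for $(x,y,z)$. These indices are distinct, and each $H(n_i)$ divides the product of the other two values. Let $T=\max_in_i$. We may assume that $n_i/T\to\theta_i$ and that $n_i=r_i+Mt_i$ with fixed $r_i$. Let $\mathcal{A}$ be the set of the non-zero vectors $\ba_j$. It has at least two elements, and each of them belongs to a single root. The support of $H_n(X)$ is $\mathcal{A}$ or $\mathcal{A}\cup\set{0}$, so $H_n(X)$ is never a unit. By Lemma \ref{lem:rec}, every positive $\theta_i$ is therefore a rational multiple of a positive $\theta_j$ with $j\neq i$.

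Suppose that one limit vanishes, say $\theta_3=0$. By Lemma \ref{lem:rec} there are $k_1,k_2\geq1$ such that $H_{n_1}(X^{k_1})$ and $H_{n_2}(X^{k_2})$ divide each other. Their supports are then translates of each other. Comparing cardinalities, we see that they equal $k_1\mathcal{A}'$ and $k_2\mathcal{A}'$ for the same set $\mathcal{A}'$. Comparing diameters gives $k_1=k_2$, so the two polynomials differ by a constant factor. Hence $\alpha^{n_1-n_2}$ has the same value for two distinct roots $\alpha$ of $G$. This contradicts non-degeneracy.

Thus all $\theta_i$ are positive, and $\theta_1:\theta_2:\theta_3=k_1:k_2:k_3$ with positive integers $k_i$, which we choose to be even. By Lemma \ref{lem:rec} each of the polynomials
\begin{equation*}
H_{n_i}(X^{k_i})=H_{r_i}(\xi^{t_i}X^{k_i})\qquad(i=1,2,3)
\end{equation*}
divides the product of the other two. So each shares an irreducible component of its zero set in $(\CC^*)^r$ with another one. Let $V$ be a component shared by the $i$-th and the $j$-th, and let $[k]$ denote the map $X\mapsto X^k$. Then $W_i=\xi^{t_i}[k_i]V$ and $W_j=\xi^{t_j}[k_j]V$ are components of the zero sets of $H_{r_i}$ and $H_{r_j}$. We may assume that $i,j,W_i,W_j$ are fixed. We have
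\begin{equation*}
[k_j]W_i=\xi^{k_jt_i-k_it_j}[k_i]W_j.
\end{equation*}
For $l\neq0$ the powers of $\xi^l$ are Zariski dense, so no hypersurface is invariant under $\xi^l$. Therefore $k_jt_i-k_it_j$ is constant.

This applies to at least two of the three pairs. So $(t_1,t_2,t_3)$ lies on a fixed line with direction $(k_1,k_2,k_3)$. Along a subsequence we thus have $n_i=m_i+Mk_it$ with $t\in\NN$ and $t\to\infty$, where $(m_1,m_2,m_3)$ is one fixed term for which the divisibilities hold. Put $f_i=H_{m_i}(X^{k_i})$. Then $H(m_i+Mk_it)=f_i(\xi^t)$ for all $t\in\NN$, and
\begin{equation*}
q_a=f_1f_2/f_3,\qquad q_b=f_1f_3/f_2,\qquad q_c=f_2f_3/f_1
\end{equation*}
are Laurent polynomials. Their values at $\xi^t$ are the recurrences $A,B,C$.

Now let $H$ have a dominant root, and give $X^{\ba}$ the weight $\log\abs{\xi^{\ba}}$. Each $f_i$ has a single term of highest weight, and its exponent vector is even. The same then holds for $q_a$. Hence
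\begin{equation*}
a^2=q_a(\xi^t)=\gamma\,\xi^{2t\bb}(1+\rho(t)),
\end{equation*}
where $\gamma\in K^*$, $\bb\in\ZZ^r$, and $\rho(t)$ is a linear combination of terms $\xi^{t\ba}$ with $\abs{\xi^{\ba}}<1$. Adjoin $\sqrt{\gamma}$ to $K$ and fix the sign of the square root along a subsequence. For any given $L$, the binomial series approximates $a$ within $\exp(-Lt)$ by a fixed $K$-linear combination of distinct terms $\xi^{t\ba}$. Since $\log a=O(t)$, Lemma \ref{lem:approx} gives a linear relation between $a$ and these terms.

By the Skolem--Mahler--Lech theorem, a non-zero Laurent polynomial vanishes at $\xi^t$ for only finitely many $t$. So the coefficient of $a$ is not zero, and $a=p(\xi^t)$ along a subsequence with a fixed $p\in K[X^{\pm1}]$. For the same reason $p^2=q_a$. From $f_1^2=p^2q_b$ and $f_2^2=p^2q_c$ we see that $p$ divides $f_1$ and $f_2$. The values of $p$, $f_1/p$ and $f_2/p$ at $\xi^t$ are the required recurrences $a(t)$, $b(t)$ and $c(t)$.
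\end{proof}

\end{document}
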